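# Optimal Assouad–Nagata dimension beyond minor-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy et al. proved that proper minor-closed classes have asymptotic dimension at most 2, and at most 1 if a planar graph is excluded. We extend both bounds, in Assouad–Nagata form, to classes for which only exponential bounds were known. Graphs with no $K_{t,t}$ *induced* minor, and region intersection graphs over a proper minor-closed class, have dimension at most 2. Graphs excluding a planar graph as a *fat* minor have dimension at most 1. The proofs do not use the graph minor structure theorem.

## 1. Introduction

All graphs are finite. An *$s$-chain* in a metric space is a sequence in which consecutive terms are at distance at most $s$. A colouring is *$(s,\Delta)$-bounded* if the ends of every monochromatic $s$-chain are at distance at most $\Delta$. A class of spaces has *Assouad–Nagata dimension* at most $k$ if, for some $c$ and all $r>0$, every member has an $(r,cr)$-bounded $(k+1)$-colouring. Allowing any function of $r$ in place of $cr$ gives the *asymptotic dimension*, which is never larger.

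A vertex set is *connected* if it is non-empty and induces a connected subgraph. Two sets *touch* if they intersect or an edge joins them. Otherwise they are *anticomplete*.

Given a family of connected sets in $G$, its intersection graph is a *region intersection graph over $G$*. Joining two sets whenever they touch gives a *touching graph over $G$*. Positive vertex weights $w$ define a path metric $d_w$ in which an edge $uv$ has length $(w(u)+w(v))/2$.

An *induced minor* is obtained by deleting vertices and contracting edges. An *$\ell$-fat model* of $H$ assigns a connected *branch set* to each vertex of $H$ and a connected *edge set* to each edge. Each edge set must meet the branch sets of its two ends, and every other pair of sets must be at distance at least $\ell$. Such a model yields an $\ell$-fat model of every minor of $H$. If $\ell\ge2$, it also yields $H$ as an induced minor.

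### Previous results

Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott [1] proved that $H$-minor-free graphs have asymptotic dimension at most 2, and at most 1 for planar $H$. They asked whether an absolute bound holds when $H$ is only excluded as a fat minor. The best later results that we know of are the following.

* Distel [2] and Liu [3] proved that proper minor-closed classes have Assouad–Nagata dimension at most 2. Liu allows edge weights.
* Davies [4] proved that string graphs have asymptotic dimension at most 2. For region intersection graphs over $K_t$-minor-free graphs, Abrishami et al. [5] proved the bound $2^{t-2}-1$. Davies, Rzążewski, Spalding-Jamieson and Walczak [6] used this to bound the Assouad–Nagata dimension in the vertex-weighted case.
* Hickingbotham, Illingworth, Micek and Walczak [7] proved that graphs with no $\ell$-fat model of $H$ have Assouad–Nagata dimension at most $2^{|V(H)|}-1$. This also covers excluded induced minors.
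* Hickingbotham [8] obtained asymptotic dimension at most 2 for hereditary classes of bounded degree that exclude a fat minor. The bound 1 was known for some particular planar fat minors, such as $K_{2,p}$ [1] and disjoint unions of triangles [9].

### New results

**Theorem 1.** Fix an integer $t$ and a graph $H$. Let $\mathcal G$ be either the class of graphs with no $K_{t,t}$ induced minor, or the class of graphs with no $H$ induced minor and no induced subgraph $K_{1,t}$. Then the vertex-weighted touching graphs over members of $\mathcal G$ have Assouad–Nagata dimension at most 2.

**Corollary 2.** For all $t$ and $L\ge1$, each of the following classes has Assouad–Nagata dimension at most 2:

1. graphs with no $K_{t,t}$ induced minor;
2. vertex-weighted region intersection graphs over $K_t$-minor-free graphs;
3. metrics $d$ on the vertex set of a $K_t$-minor-free graph such that any two vertices $u,v$ are joined by a path of $d$-diameter at most $L\,d(u,v)$.

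Each part implies the main theorem of [1]. Part 3 with $L=1$ implies the result of [2, 3] quoted above. Planar grids show that the bound 2 is optimal.

**Theorem 3.** For every planar graph $H$ and every integer $\ell\ge1$, the graphs with no $\ell$-fat model of $H$ have Assouad–Nagata dimension at most 1. In particular, so do the graphs with no $H$ induced minor.

This answers the question of [1] for all planar $H$, with the optimal constant. It cannot be deduced from [1] by a quasi-isometry, because the coarse grid conjecture is false [10]. We do not settle the question for non-planar $H$.

### Method

We use variants of the cop decomposition of Andreae [11] and Abraham et al. [12], with buffers in the spirit of Chang et al. [13]. Lemma 4 combines a counting argument from generalised colouring numbers [14] with the idea of the finite union theorem [15]. Our barriers develop the two coloured rings used in [1, Section 3]. The only substantial theorem we quote is the grid theorem [16], and only for Theorem 3.

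Throughout, $B(X,r)$ is the set of vertices at distance at most $r$ from $X$. We write $N[X]=B(X,1)$ and $N(X)=N[X]\setminus X$. A node of a rooted tree counts as its own ancestor and descendant.

## 2. Decompositions and gluing

Let $\Gamma$ be a connected graph with distance $d$. Consider a partition $(W_x)$ of $V(\Gamma)$ indexed by the nodes of a rooted tree, where each node has a *level* $\lambda(x)\in\{1,\dots,n\}$. We use the following notation.

* $V_x$ is the union of $W_y$ over the descendants $y$ of $x$.
* $d_x$ is the distance in $\Gamma[V_x]$.
* $F_x$ is the set of vertices of $V_x$ with a neighbour in $W_y$ for some proper ancestor $y$ of $x$ with $\lambda(y)\ge\lambda(x)$.

Together with functions $h_x:V_x\to\{0,1,\dots,\infty\}$, this is an *$(n,b)$-decomposition* if:

**(D1)** Whenever an edge joins $W_x$ to $W_y$, one of $x,y$ is an ancestor of the other.

**(D2)** The function $h_x$ vanishes on $F_x$ and satisfies $h_x(u)\le h_x(v)+1$ for adjacent $u,v\in V_x$. Every $v\in V_x$ with $h_x(v)\le b+1$ lies in $W_x$.

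A *strand* for $x$ is a pair $(y,Q)$, where $y$ is an ancestor of $x$ and $Q$ is a shortest path in $\Gamma[V_y]$, possibly a single vertex. The decomposition is *$(\kappa,\rho)$-thin* if each node $x$ has at most $\kappa$ strands such that every $v\in W_x$ satisfies $d_y(v,Q)\le\rho$ for one of them.

The *position* $p(v)$ of $v$ relative to $(y,Q)$ is its $d_y$-distance from a fixed end of $Q$. If $u$ and $v$ are within $d_y$-distance $R$ of $Q$, then
$$d_y(u,v)\le |p(u)-p(v)|+4R. \tag{1}$$

A strand need not be a shortest path in $\Gamma$. Nevertheless, the parts $W_x$ are uniformly one-dimensional in the metric of $\Gamma$.

**Lemma 4.** In a $(\kappa,\rho)$-thin $(n,b)$-decomposition, every $(W_x,d)$ has an $(s,f(s))$-bounded 2-colouring for every integer $s\ge1$, where $f(s)=3^{\kappa(n+1)^s}(5s+2\rho)$.

*Proof.* First, every node $x$ has at most $n$ proper ancestors $y$ such that $W_y$ has a neighbour in $V_x$. Indeed, let $y,z$ be two of them, with $y$ above $z$. A neighbour of $W_y$ in $V_x$ lies in $V_z\setminus W_z$, hence outside $F_z$. So $\lambda(y)<\lambda(z)$.

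By (D1), every connected set $Y$ has a unique *top*: a node $y$ with $Y\subseteq V_y$ and $Y\cap W_y\neq\emptyset$. For $v\in W_x$, let $y(v)$ be the top of $B(v,s)$. It is also the top of some path of length at most $s$ starting at $v$. When a path is extended by one vertex, its top either stays the same or moves to one of at most $n$ nodes. So $y(v)$ takes at most $(n+1)^s$ values.

Since $B(v,s)$ meets $W_{y(v)}$, one of the strands $(z,Q)$ of $y(v)$ satisfies
$$B(v,s)\subseteq V_z\quad\text{and}\quad d_z(v,Q)\le s+\rho .$$
Assign $v$ to this strand. In total $m\le\kappa(n+1)^s$ strands are used. Their nodes are ancestors of $x$, so we can list them as $(z_j,Q_j)$ with $V_{z_1}\subseteq\dots\subseteq V_{z_m}$. Let $U_j$ be the set assigned to the $j$th strand, let $p_j$ be its position function, and put $\delta_j=d_{z_j}$.

Set $a_0=0$, $c_j=a_{j-1}+2s$ and $a_j=3c_j+4(s+\rho)$. Colour $v\in U_j$ by the parity of $\lfloor p_j(v)/c_j\rfloor$. We show by induction on $j$ that the ends of a monochromatic $s$-chain in $U_1\cup\dots\cup U_j$ are at $\delta_j$-distance at most $a_j$.

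Consecutive terms are at $\delta_j$-distance at most $s$, because their $s$-balls lie in $V_{z_j}$. If the chain avoids $U_j$, apply induction and $\delta_j\le\delta_{j-1}$. Otherwise, by induction, successive terms from $U_j$ are at $\delta_j$-distance at most $c_j$. Their values of $\lfloor p_j/c_j\rfloor$ differ by at most 1 and have the same parity, so they are equal. By (1), the first and last terms from $U_j$ are within $c_j+4(s+\rho)$ of each other. The ends of the chain are within $c_j$ of these terms, which completes the induction.

Finally, $d\le\delta_m$ and $a_m\le f(s)$. ∎

The *collar* of $x$ is $\{v\in V_x:h_x(v)\le b\}$, a subset of $W_x$. A *barrier* at $x$ is a colouring of the collar with no monochromatic path from $\{h_x=0\}$ to $\{h_x=b\}$.

**Lemma 5 (gluing).** Let $k\ge2$. Suppose that $\Gamma$ has a $(\kappa,\rho)$-thin $(n,b)$-decomposition in which every node has a $(1,\Delta)$-bounded barrier with $k$ colours. Then $\Gamma$ has a $(1,C)$-bounded $k$-colouring, where $C$ depends only on $n,\kappa,\rho,\Delta$.

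*Proof.* Call the vertices of $W_x$ outside the collar of $x$ *core vertices of level $\lambda(x)$*. If an edge joins two different parts, then its end in the ancestor part is a core vertex, by (D2).

Put $\Delta_{n+1}=\Delta$. For $i=n,\dots,1$, put $s_i=\Delta_{i+1}+2$ and $\Delta_i=f(s_i)+2s_i$. Colour each collar by its barrier. Colour the core vertices of $W_x$ using Lemma 4 with $s=s_{\lambda(x)}$.

We show by downward induction on $i$ that if all core vertices of a monochromatic path $P$ have level at least $i$, then the ends of $P$ are at distance at most $\Delta_i$. For $i=n+1$ the path has no core vertices, so it lies in one collar and the claim holds.

Let $i\le n$. We may assume that $P$ contains a core vertex $v\in W_x$ with $\lambda(x)=i$. Suppose that $P$ leaves $V_x$. Follow it from $v$ to the first vertex $u\notin V_x$. Then $u$ is a core vertex of a proper ancestor of $x$, so its level is at least $i$. The vertex before $u$ therefore lies in $F_x$. Since $h_x(v)>b$, the path $P$ crosses the barrier at $x$, a contradiction.

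So $P$ lies in $V_x$. The same applies to any other node containing a level-$i$ core vertex of $P$, and hence all these vertices lie in $W_x$. By induction they form an $s_i$-chain, and the ends of $P$ are within $s_i$ of the ends of this chain. This gives the bound $f(s_i)+2s_i$. Take $C=\Delta_1$. ∎

**Corollary 6.** A graph with a $(\kappa,\rho)$-thin $(n,2)$-decomposition has a $(1,C)$-bounded 3-colouring, where $C=C(n,\kappa,\rho)$.

*Proof.* Take a $(1,f(1))$-bounded 2-colouring of $W_x$, with classes $\alpha$ and $\beta$. Colour the collar as follows.

| | $h_x=0$ | $h_x=1$ | $h_x=2$ |
|---|---|---|---|
| $\alpha$ | 1 | 3 | 3 |
| $\beta$ | 2 | 2 | 1 |

No colour occurs in all three layers, so this is a barrier. Every monochromatic path stays in $\alpha$ or stays in $\beta$, so it is $(1,f(1))$-bounded. Apply Lemma 5. ∎

### The stack procedure

Both of our decompositions come from the following recursion on a connected graph $G$. It creates nodes $x$, each with a level, a *territory* $D_x$ and a *piece* $P_x\subseteq D_x$.

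A *state* consists of a connected set $D$ and a *stack* of nodes $x_1,\dots,x_k$ with $\lambda(x_j)=j$. Writing $P_j=P_{x_j}$, we require
$$N(D)\subseteq P_1\cup\dots\cup P_k. \tag{2}$$
Initially $D=V(G)$ and $k=0$.

A *step* chooses a level $i\le k+1$ and a non-empty set $P\subseteq D$. The set $P$ must contain every vertex of $D$ with a neighbour in $P_i\cup\dots\cup P_k$. The step creates a child $x$ of $x_k$ (the root, if $k=0$) with $D_x=D$, $P_x=P$ and $\lambda(x)=i$. We then recurse on each component of $G[D\setminus P]$, with stack $x_1,\dots,x_{i-1},x$. This preserves (2).

The pieces partition $V(G)$, and $D_x$ is the union of the pieces of the descendants of $x$. The pieces satisfy (D1). If $k\ge1$, some vertex of $D$ has a neighbour in $P_k$, because $D_{x_k}$ is connected.

## 3. Proof of Theorem 1

A *$k$-frame* consists of pairwise anticomplete connected sets $A_1,\dots,A_k$ and distinct, pairwise non-adjacent vertices $z_{jl}\in N(A_j)\cap N(A_l)$ for $j<l$. We call these vertices *links*. A link may also have neighbours in the other sets.

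**Lemma 7.** For each class $\mathcal G$ in Theorem 1, there is an $n$ such that no member of $\mathcal G$ contains an $(n+1)$-frame.

*Proof.* In a large frame, colour each triple $a<b<c$ according to which of the following statements hold:
$$z_{bc}\in N(A_a),\qquad z_{ac}\in N(A_b),\qquad z_{ab}\in N(A_c).$$
By Ramsey's theorem there is a homogeneous set of $h=\max(2t+1,|V(H)|)$ indices. Relabel them $1,\dots,h$.

If none of the statements holds, then the 1-subdivision of $K_h$ is an induced minor. So is every graph with at most $h$ vertices, which is impossible.

Otherwise there are $t$ links and $t$ sets such that each of these links has a neighbour in each of these sets. For the three statements, respectively, take:

* the links $z_{t+1,c}$ with $t+2\le c\le 2t+1$, and $A_1,\dots,A_t$;
* the links $z_{1,c}$ with $t+2\le c\le 2t+1$, and $A_2,\dots,A_{t+1}$;
* the links $z_{a,t+1}$ with $a\le t$, and $A_{t+2},\dots,A_{2t+1}$.

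This gives both a $K_{t,t}$ induced minor and an induced $K_{1,t}$, which is again impossible. ∎

A *region system* on $G$ is a family of connected sets, called *regions*, that contains all single vertices and edges and is closed under taking connected subsets.

**Proposition 8.** If $G$ has no $(n+1)$-frame, then the intersection graph $\Gamma$ of any region system on $G$ has a $(1,C)$-bounded 3-colouring, where $C=C(n)\ge1$.

*Proof.* We may assume that $G$ is connected. For a connected set $D$, let $\Gamma_D$ be the connected subgraph of $\Gamma$ induced by the regions contained in $D$. For $S\subseteq D$, let $d_D(R,S)$ be the least distance in $\Gamma_D$ from $R$ to a region $\{v\}$ with $v\in S$. Neighbourhoods are taken in $G$.

**The construction.** We run the stack procedure. With each state we keep a $k$-frame such that, for all $j\le k$:

**(F1)** $D$ is anticomplete to $A_j$, and $N(D)\cap P_j\subseteq N(A_j)$.

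**(F2)** For $j<l\le k$, the link $z_{jl}$ lies in $P_j$, and $A_j$ is anticomplete to $P_l$.

Call level $j$ *narrow* if $N(D)\cap P_j\subseteq N[Z]$ for some set $Z$ of at most $n^2$ vertices. We choose a level $i$ and a non-empty set $S\subseteq D$ as follows.

*Case 1: no level is narrow.* Put $i=k+1$. For $j=1,\dots,k$ in turn, choose $z_{ji}\in N(D)\cap P_j$ that is neither equal nor adjacent to a link of the frame or to an earlier choice. This is possible because there are at most $n^2$ such vertices. Let $v_j\in D$ be a neighbour of $z_{ji}$, and let $v_0\in D$ be arbitrary. For $0\le j\le k$, let $Q_j$ be a shortest path in $\Gamma_D$ from $\{v_0\}$ to $\{v_j\}$. Let $S$ be the union of the regions on these paths. It is connected.

*Case 2: some level $i$ is narrow.* Let $S$ be the set of vertices of $D$ with a neighbour in $P_i\cup\dots\cup P_k$.

In both cases, let $E$ be the union of the regions $R\subseteq D$ with $d_D(R,S)\le5$, and put $P_x=D\cap N[E]$. Every component of $G[E]$ meets $S$. Put $A=E$ in Case 1. In Case 2 put
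$$A=E\cup\bigcup_{j\ge i}\bigl(A_j\cup(N(D)\cap P_j)\bigr)\cup\{z_{jl}:i\le j<l\le k\}.$$

The set $A$ is connected, by (F1). It lies in $D\cup\bigcup_{j\ge i}(A_j\cup P_j)$, so it is anticomplete to $A_1,\dots,A_{i-1}$. Thus $A_1,\dots,A_{i-1},A$ and the links $z_{jl}$ with $l\le i$ form an $i$-frame. In particular $i\le n$.

A component $D'$ of $G[D\setminus P_x]$ is anticomplete to $E$ and to every $A_j$. Since $S\subseteq P_x$, it is also anticomplete to $P_j$ for $j\ge i$. So $D'$ is anticomplete to $A$, and $N(D')\cap P_x\subseteq N(A)$. Hence (F1) and (F2) hold for the new states.

**The decomposition.** Let $W_x$ consist of the regions that lie in $D_x$ and meet $P_x$. These sets partition $V(\Gamma)$, and $\Gamma[V_x]=\Gamma_{D_x}$. Territories of incomparable nodes are disjoint, so (D1) holds. Since edges are regions, the step creating $x$ gives
$$\{R:d_D(R,S)\le5\}\subseteq W_x\subseteq\{R:d_D(R,S)\le7\}. \tag{3}$$

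Put $h_x=d_x(\cdot,F_x)$. We prove (D2) with $b=2$ by induction from the root.

Let $R\in F_x$. Then $R$ meets some $R'\in W_y$, where $y$ is a proper ancestor of $x$ with $\lambda(y)\ge i$. Let $R''$ be a component of $G[R'\cap D]$ that meets $R$. It is a region. As $R'$ is connected and not contained in $D$, some $v\in R''$ has a neighbour $u\in R'\setminus D$. By (2), $u\in P_j$ for some $j$.

Suppose that $j<i$. Since $u\in D_y$ and $\lambda(y)>j$, the node $y$ is a proper ancestor of $x_j$. Then $R\in F_{x_j}\subseteq W_{x_j}$, although $R\subseteq D$ is disjoint from $P_j$. This is a contradiction.

So $j\ge i$, and therefore $v\in S$ and $d_D(R,S)\le2$. By (3), every region with $h_x\le3$ lies in $W_x$, as required.

**Thinness.** We show by induction from the root that, if $\lambda(x)=i$, then $W_x$ is covered at radius $10(n-i+1)$ by at most $2^{n-i}n^2$ strands. In Case 1, the strands $(x,Q_j)$ cover $W_x$ at radius 8.

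In Case 2, take the strands of $x_{i+1},\dots,x_k$. For each $z$ in a set $Z$ witnessing narrowness, add the one-vertex strand $\{z\}$ at the root. This gives at most $n^2+\sum_{j>i}2^{n-j}n^2\le 2^{n-i}n^2$ strands.

Given $R\in W_x$, choose $v\in S$ with $d_x(R,\{v\})\le7$, and a neighbour $u\in P_j$ of $v$ with $j\ge i$. If $j>i$, then $\{u,v\}\in W_{x_j}$, so a strand of $x_j$ covers $R$ once its radius is increased by 8. If $j=i$, then $u\in N[z]$ for some $z\in Z$, and $R$ is within distance 10 of $\{z\}$ in $\Gamma$.

Corollary 6 now applies. ∎

**Proof of Theorem 1.** Let $J$ be the touching graph of connected sets $(R_v)$ in $G\in\mathcal G$, with weights $w$, and let $r>0$. Call $v$ *light* if $w(v)\le2r$. A vertex that is not light is at distance more than $r$ from every other vertex, so we colour it arbitrarily.

Let $G'$ be the subgraph of $G$ induced by the union of the sets $R_v$ with $v$ light. By Lemma 7 it has no $(n+1)$-frame. Call a connected set of $G'$ a region with *centre* $v$ if $v$ is light and the set lies in
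$$\bigcup\{R_u:u\text{ is light and }d_w(u,v)\le2r\}.$$
Adjacent light vertices are at distance at most $2r$. So these sets form a region system, and any centres of two intersecting regions are at distance at most $6r$. Colour the regions by Proposition 8.

For light $v$, the set $R_v^+=\bigcup\{R_u:d_w(u,v)\le r\}$ is a region with centre $v$. Give $v$ the colour of $R_v^+$. If $d_w(u,v)\le r$, then $R_u^+$ meets $R_v^+$. Hence the colouring is $(r,6Cr)$-bounded. ∎

**Proof of Corollary 2.** For part 1, every graph is the touching graph of its single vertices.

For part 2, we may assume that $t\ge5$. Subdivide every edge of the host graph once. The result has no $K_t$ minor, and so no $K_{t,t}$ minor. Add to each set the subdivision vertices of the edges inside it. Two sets now touch exactly when they intersect, so Theorem 1 applies.

For part 3, let $J$ be the intersection graph of all connected sets of $d$-diameter at most $Lr$. By part 2 it has a $(2,2c)$-bounded 3-colouring, where $c=c(t)$. Give $v$ the colour of $\{v\}$. If $d(u,v)\le r$ then $d_J(\{u\},\{v\})\le2$, and always $d(u,v)\le Lr\,d_J(\{u\},\{v\})$. So this colouring is $(r,2cLr)$-bounded. ∎

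## 4. Finding fat models

**Lemma 9.** Let $e\ge1$ be an integer. Let $Y_1,\dots,Y_k$ be connected sets at pairwise distance at least $4^ke$, each meeting a connected set $A$. Put $A^\circ=A\setminus\bigcup_iY_i$. Then some tree on $\{1,\dots,k\}$ has an $e$-fat model with branch sets $Z_i\supseteq Y_i$, such that all edge sets and all sets $Z_i\setminus Y_i$ lie in $B(A^\circ,4^ke)$.

*Proof.* Start with the sets $Y_i$ and no edges. It suffices to turn a $4\varepsilon$-fat model of a disconnected forest, with edge sets in $A^\circ$, into an $\varepsilon$-fat model of the same kind with one more edge, adding only vertices of $B(A^\circ,2\varepsilon)$.

Let $U$ be the union of the sets of one component of the forest, and let $U'$ be the union of the other sets. Since $A$ meets both, it contains a path $P$ at distance at least $\varepsilon$ from $U\cup U'$, whose ends $u,u'$ satisfy $d(u,U)=d(u',U')=\varepsilon$. This path is the new edge set.

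Take a path $R$ of length $\varepsilon$ from $u$ to a set $X\subseteq U$ of the model. If $X$ is a branch set $Z_a$, add $R$ to it.

Suppose instead that $X$ is the edge set of an edge $ab$. Walk from $u$ inside $R\cup X$ until first coming within $\varepsilon$ of $Z_a\cup Z_b$, say of $Z_a$. Add to $Z_a$ this walk and a shortest path from its end to $Z_a$. The added vertices lie in $B(X\cup Z_a,\varepsilon)$ and are at distance at least $\varepsilon$ from $Z_b$.

In both cases, the enlarged $Z_a$ contains $u$ and remains at distance at least $\varepsilon$ from every old set that it must avoid. Do the same at $u'$. The two enlargements lie in $B(U,\varepsilon)$ and $B(U',\varepsilon)$, so they are at distance at least $2\varepsilon$ from each other. ∎

A *spider of radius $R$* is a union of shortest paths of length at most $R$ with a common end, its *centre*.

**Lemma 10.** For every planar $H$ there is $q_0\ge4$ with the following property. For every integer $M\ge1$ there are integers $t,m\ge2$ such that, for every real $q\ge q_0$, a graph has a 4-fat model of $H$ whenever it contains both:

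* connected sets $A_1,\dots,A_t$ at pairwise distance at least $q$;
* $m$ spiders of radius $Mqt$ at pairwise distance at least $q$, each meeting at least $t/M$ of the sets $A_i$.

*Proof.* By the grid theorem [16], there is $k\ge2$ such that every graph of treewidth at least $k-1$ has an $H$ minor. Put $\mu=4^{k+1}$, $\Lambda=4^k\mu$ and $q_0=12\Lambda$. Take $t$ large in terms of $k$ and $M$, and put $m=k\binom tk$.

**Claim.** For each spider there are a set $I$ of $k$ indices, a connected set $B$ lying within distance $q/4$ of the spider, and connected sets $Y_i\subseteq B$ for $i\in I$, such that:

* $Y_i$ meets $A_i$, and $B\setminus Y_i$ is at distance more than $q/4$ from $A_i$;
* the sets $Y_i$ are at pairwise distance at least $q/4$.

Say that a path *sees* $A_i$ if it comes within distance $q/4$ of it. For each $A_i$ met by the spider, choose a shortest path $\gamma_i$ in the spider from the centre to a vertex of $A_i$.

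Suppose first that each $\gamma_i$ sees fewer than $t/(2kM)$ sets. Join distinct indices $i,l$ if $\gamma_i$ sees $A_l$ or $\gamma_l$ sees $A_i$. This graph has at least $t/M$ vertices, and each of its subgraphs has average degree less than $t/(kM)-2$. So it has an independent set $I$ of size $k$. For $i\in I$, stop $\gamma_i$ at its first vertex within $q/4$ of $A_i$, and let $Y_i$ be a shortest path from there to $A_i$. Let $B$ be the union of all these paths. The claim follows in this case.

Otherwise some $\gamma=\gamma_i$ sees at least $t/(2kM)$ sets. Partition $\gamma$ into at most $5Mt$ segments of length at most $q/4$. Each segment sees at most one set. So at least $t/(4kM)$ sets are each seen by between 1 and $20kM^2$ segments.

Order these sets by the first segment that sees them. Colour a pair $A_a,A_b$, in this order, by the number of segments that see $A_a$ and precede the first segment seeing $A_b$. Since $t$ is large, Ramsey's theorem gives $k$ sets whose pairs all have the same colour. Call them $A_1,\dots,A_k$, in order.

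Stop $\gamma$ after the first segment that sees $A_k$. On the remaining path, all segments that see $A_a$ precede all those that see $A_{a+1}$. Let $Y_a'$ be the subpath from the first to the last vertex within $q/4$ of $A_a$. These subpaths are separated by gaps of length at least $q/2$ along the shortest path $\gamma$, so they are at pairwise distance at least $q/2$.

Obtain $Y_a$ by adding a shortest path from $Y_a'$ to $A_a$. The added paths have length at most $q/4$ and are at pairwise distance at least $q/2$. Let $B$ be the union of the shortened $\gamma$ and the sets $Y_a$. This proves the claim.

By the choice of $m$, some $k$ spiders yield the same set $I$. Denote their sets by $B_j$ and $Y_{ij}$, for $1\le j\le k$.

For each $j$, apply Lemma 9 with $e=\mu$ to $B_j$ and $(Y_{ij})_{i\in I}$. This gives a $\mu$-fat model of a tree, called *column $j$*, with branch sets $Y^*_{ij}$. Different columns are at distance at least $q/2-2\Lambda\ge\Lambda$. Moreover, $A_i$ is at distance at least $q/4-\Lambda\ge2\Lambda$ from every column edge set and from every $Y^*_{lj}$ with $l\ne i$.

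For each $i\in I$, apply Lemma 9 with $e=4$ to $A_i$ and $(Y^*_{ij})_{j\le k}$, obtaining *row $i$*. Its edge sets, and the additions to its branch sets, lie in $B(A_i,\mu)$. They are therefore at distance at least $\Lambda$ from the column edge sets and from the other rows.

Together these sets form a 4-fat model of a graph on $I\times\{1,\dots,k\}$ in which every row and every column is connected. The unions of one row and one column form a bramble of order at least $k$. So this graph has treewidth at least $k-1$ and contains $H$ as a minor. ∎

Fix positive integers $n,q$, and put $\rho_i=100^{n-i+1}q$ for $1\le i\le n$. A *tower of height $k\le n$* consists of connected sets $A_1,\dots,A_k$ and vertices $v_{ij}\in A_j$ such that, for all $i<j$,
$$d(A_i,A_j)\ge\rho_i-\rho_j/10,\qquad d(v_{ij},A_i)=\rho_i+1,\qquad d(v_{ij},A_l)\ge10\rho_l\ \text{ for }i<l<j.$$

**Lemma 11.** A tower of height $k$ yields a $q$-fat model of $K_k$.

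*Proof.* Let $L_{ij}$ be a shortest path from $v_{ij}$ to $A_i$, and let $u$ be its vertex at distance $s$ from $v_{ij}$. For $l>i$ we have
$$d(u,A_l)\ge d(A_i,A_l)-(\rho_i+1-s)\ge s-\rho_l/10-1. \tag{4}$$
If also $l\ne j$, then $d(v_{ij},A_l)\ge10\rho_l$; for $l>j$ this holds because $v_{ij}\in A_j$. So $d(u,A_l)\ge10\rho_l-s$. Averaging with (4), as in a similar estimate in [6], gives
$$d(L_{ij},A_l)\ge4\rho_l\qquad(l>i,\ l\ne j). \tag{5}$$

Let the edge set $E_{ij}$ be the part of $L_{ij}$ with $s\le2\rho_j$. Let the branch set $Z_i$ consist of $A_i$ and, for each $j>i$, the part of $L_{ij}$ with $s\ge2\rho_j$.

We have $Z_l\subseteq B(A_l,\rho_l)$. By (4) and (5), $d(Z_i,A_l)\ge\frac32\rho_l$ for $i<l$. This separates the branch sets.

Next let $l\notin\{i,j\}$. If $l>i$, then (5) separates $E_{ij}$ from $Z_l$. If $l<i$, use $E_{ij}\subseteq B(A_i,\rho_i+1)$ and $d(Z_l,A_i)\ge\frac32\rho_i$.

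Finally, take distinct edge sets $E_{ij}$ and $E_{i'j'}$ with $i\le i'$, and choose $l\in\{i',j'\}\setminus\{i,j\}$. Then $l>i$ and $E_{i'j'}\subseteq B(A_l,2\rho_l)$, so (5) separates them. All these separations are at least $q$. ∎

## 5. Proof of Theorem 3

Fix a planar graph $H$ with $n\ge2$ vertices, and a connected graph $G$ with no 4-fat model of $H$. We first find a $(1,C)$-bounded 2-colouring of $G$, where $C=C(H)$.

Let $q\ge q_0$ be a large integer, to be fixed in Lemma 13, and define $\rho_i$ as above. In this section, a *constant* depends only on $H$. In particular it does not depend on $q$.

### The decomposition

Run the stack procedure. With each state keep a tower $A_1,\dots,A_k$ such that
$$P_j\subseteq B(A_j,\rho_j)\quad\text{and}\quad D\cap B(A_j,\rho_j)=\emptyset\qquad(j\le k). \tag{6}$$
By Lemma 11, we always have $k<n$.

Call level $j$ *open* if some $v_j\in D$ has a neighbour in $P_j$ and satisfies $d(v_j,A_l)\ge10\rho_l$ for all $j<l\le k$. By (6), such a vertex has $d(v_j,A_j)=\rho_j+1$. If $k\ge1$, then level $k$ is open. If $k=0$, let $v_0\in D$ be arbitrary.

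Let $i$ be the first level that is not open, or put $i=k+1$ if all levels are open. The *skeleton* $S_x$ of the new node $x$ consists of $v_k$ and shortest paths in $G[D]$ from $v_k$ to $v_1,\dots,v_{i-1}$. Put
$$A=S_x\cup\bigcup_{i<j\le k}B(A_j,\rho_j+1),\qquad P_x=D\cap B(A,\rho_i).$$

The set $A$ is connected, since $B(A_k,\rho_k+1)$ contains $v_k$, and $B(A_j,\rho_j+1)$ contains $v_{jk}\in A_k$ for $j<k$. For $l<i<j$, the set $B(A_j,\rho_j+1)$ is at distance at least
$$\rho_l-\rho_j/10-\rho_j-1\ge\rho_l-\rho_i/10$$
from $A_l$. Also $d(S_x,A_l)>\rho_l$. So $A_1,\dots,A_{i-1},A$ is a tower, with $v_{li}=v_l$. It satisfies (6) in the new states.

Suppose that $v\in D$ has a neighbour in $P_j$ with $j\ge i$. If $j>i$, then $v\in A$. If $j=i$, then $d(v,A)\le\rho_i/10$, because level $i$ is not open. Hence $P_x$ contains every vertex of $D$ within distance $q+1$ of $v$.

The step is therefore legal. By (2), the vertices $v$ just considered are exactly those of $F_x$. So $W_x=P_x$ and $h_x=d(\cdot,F_x)$ give an $(n,q)$-decomposition of $G$.

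The skeletons have two properties.

**(S1)** Skeletons of distinct comparable nodes are at distance at least $q$. This follows from $S_x\subseteq A$ and (6).

**(S2)** Each node $x$ has a list $\mathcal L(x)$ of at most $2^n$ ancestors such that $P_x\subseteq\bigcup_{y\in\mathcal L(x)}B(S_y,2\rho_1)$.

For (S2), put $\mathcal L(x)=\{x\}\cup\bigcup_{j>i}\mathcal L(x_j)$. By induction, this list has at most $2^{n-i}$ members, and every vertex of $A$ is within $\rho_i/10$ of one of their skeletons.

The distances in (S2) are measured in $G$, whereas thinness requires distances inside a territory. The next lemma supplies these, with some extra room.

**Lemma 12.** There are integer constants $\kappa,R$ such that every node $x$ has at most $\kappa$ strands with the following property. For every $u\in P_x$, one of these strands $(y,Q)$ has a vertex $z\in Q$, called a *foot* of $u$, with
$$d(u,z)\le Rq\quad\text{and}\quad B\bigl(u,d(u,z)+2q\bigr)\subseteq D_y. \tag{7}$$
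In particular, the decomposition is $(\kappa,Rq)$-thin.

*Proof.* Define the constant $M$ by $Mq=2\rho_1+2q$, and take $t,m$ from Lemma 10. For $u\in P_x$ we construct successively higher ancestors $y_1,y_2,\dots$ of $x$ with
$$d(u,S_{y_j})\le jMq-2q.$$
Choose $y_1\in\mathcal L(x)$ by (S2). Stop if $j=t$. Also stop if $B(u,jMq)\subseteq D_{y_j}$; in that case a nearest vertex of $S_{y_j}$ is a foot of $u$.

Otherwise $B(u,jMq)$ contains a vertex of $N(D_{y_j})$. By (2), this vertex lies in $P_{x'}$ for one of the fewer than $n$ nodes $x'$ on the stack from which $y_j$ was created. Use (S2) to choose $y_{j+1}\in\mathcal L(x')$.

At each stage there are at most $n2^n$ choices. So only a constant number of sequences arise as $u$ varies. Take as strands the paths forming the skeletons of all nodes in these sequences.

It remains to treat the vertices $u$ that produce a given sequence of length $t$. Each is the centre of a spider of radius $Mqt$ meeting all of $S_{y_1},\dots,S_{y_t}$. By (S1) and Lemma 10, no $m$ of these vertices are at pairwise distance at least $3Mqt$. So they are covered by fewer than $m$ balls of radius $3Mqt$. Add the centres of these balls as one-vertex strands at the root, whose territory is $V(G)$. Take $R=3Mt$. ∎

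### Barriers with two colours

**Lemma 13.** If $q$ is large enough in terms of $H$, then every node has a $(1,\Delta)$-bounded barrier with two colours, where $\Delta$ depends only on $H$ and $q$.

*Proof.* Fix a node $x$. We may assume that $F_x\ne\emptyset$, since otherwise the collar is empty. Put $h=d(\cdot,F_x)$ on $V(G)$.

List the strands from Lemma 12, with repetitions if necessary, as $(y_j,Q_j)$ for $1\le j\le\kappa$. Order them so that the territories $X_j=D_{y_j}$ increase. Put $\delta_j=d_{y_j}$. Partition $P_x$ into sets $U_j$ so that each vertex of $U_j$ has a foot on the $j$th strand. Write $U_{\le j}=U_1\cup\dots\cup U_j$.

We narrow the collar down to a separating band with bounded components, treating one strand at a time. Precisely, we construct 1-Lipschitz functions $g_j:V(G)\to\mathbb R$, reals $0<w_j\le q$ and integers $a_j\ge0$. The ratios $w_j/q$ and $a_j/q$ will be constants, and the following will hold.

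**(B1)** $g_j\le-w_j$ where $h=0$, and $g_j\ge w_j$ where $h=q$.

**(B2)** The ends of any path in $\{v\in U_{\le j}:|g_j(v)|<w_j\}$ are at $\delta_j$-distance at most $a_j$.

Start with $g_0=h-q/2$, $w_0=q/2$ and $a_0=0$. Condition (B2) is vacuous for $j=0$.

Given $g=g_{j-1}$, $w=w_{j-1}$ and $a=a_{j-1}$, put $e=a+(R+1)q$. Choose an integer constant
$$M\ge\max\{2e/q+1,\ 4(R+1)q/w\}.$$
Take $t,m$ from Lemma 10 for this $M$. Put $\tau=w/(4t)$ and $L=5em$. The ratio $\tau/q$ is a constant, and there are only $\kappa$ stages. We may therefore fix $q$ so that $\tau\ge q_0$ at every stage.

For $1\le i\le t$, let *layer $i$* be $\{v\in U_{\le j}:|g(v)-3i\tau|<\tau\}$. The layers lie in $\{|g|<w\}$ and are at pairwise distance at least $\tau$. Let $p$ be the position function of $(y_j,Q_j)$. A path *spans* an interval with integer ends if $p$ takes every integer value of that interval on the path.

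**Claim.** For every such interval of length $L$, some layer contains no path spanning it.

Suppose instead that each layer $i$ contains a spanning path $T_i$. Since $L>a$, the previous instance of (B2) shows that $T_i$ meets $U_j$.

Fix an integer $c$ in the interval. Follow $T_i$ from a vertex with $p=c$ to the first vertex $u_i\in U_j$. By (B2) again, $|p(u_i)-c|\le a+1$. So the foot $z_i$ of $u_i$ satisfies $|p(z_i)-c|\le e$.

The feet thus lie on a subpath of $Q_j$ of length at most $2e$. Some vertex $z$ of this subpath is within distance $q$ of $z_i$ for at least $t/M$ indices $i$. Join $z$ to the corresponding vertices $u_i$ by shortest paths in $G$. This gives a spider of radius $(R+1)q\le M\tau t$.

The path from $z$ to $u_i$ has length at most $d(u_i,z_i)+q$. By (7), every vertex within distance $q$ of the spider therefore lies in $X_j$. In particular, $|p-c|\le2e$ on the spider.

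Do this for $m$ values of $c$ spaced $5e$ apart. The resulting spiders are at pairwise $\delta_j$-distance at least $e\ge q$. Their $q$-neighbourhoods lie in $X_j$, so they are also at pairwise distance at least $q\ge\tau$ in $G$. Lemma 10, applied to $T_1,\dots,T_t$ with $\tau$ in place of $q$, gives a 4-fat model of $H$. This contradiction proves the claim.

Define $\varphi:\mathbb R\to[3\tau,3t\tau]$ as follows. On each interval $[2lL,(2l+1)L]$ with $l\in\mathbb Z$, let $\varphi=3i\tau$, where layer $i$ contains no path spanning that interval. Interpolate linearly in between. Since $L\ge w$, the function $\varphi$ is 1-Lipschitz.

On $U_{\le j}$, the function $\varphi\circ p$ is 1-Lipschitz for the metric $d$. Indeed, (7) shows that $d$ and $\delta_j$ agree on pairs at distance at most $q$, and any two values of $\varphi$ differ by at most $w\le q$. Extend it to a 1-Lipschitz function $\psi:V(G)\to[3\tau,3t\tau]$, by truncating $\min_{u\in U_{\le j}}(\varphi(p(u))+d(u,\cdot))$. Put
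$$g_j=(g-\psi)/2,\qquad w_j=\tau/2.$$
Then (B1) holds, and $|g_j|<w_j$ implies $|g|<w$.

Let $P$ be a path as in (B2). If $P$ spanned an interval $[2lL,(2l+1)L]$, then a minimal spanning subpath would lie in the layer chosen for that interval, which is impossible. So $p$ varies by less than $3L$ on $P$. By (1), any two vertices of $P\cap U_j$ are at $\delta_j$-distance at most $3L+4Rq$. Subpaths avoiding $U_j$ have ends at $\delta_j$-distance at most $a$. Hence (B2) holds with $a_j=3L+4Rq+2(a+q)$. This completes the construction.

We now colour the collar. Use colour 1 where $-1\le g_\kappa<0$, and colour 2 where $0\le g_\kappa<1$. Let $Y$ be the set coloured so far. Since $w_\kappa\ge2$, condition (B1) shows that every path across the collar meets both colours in $Y$. By (B2), the ends of any path in $Y$ are at distance at most $a_\kappa$.

Colour the rest of the collar by Lemma 4 with $s=a_\kappa+2$. On a monochromatic path in the collar, the vertices outside $Y$ form an $s$-chain. So the barrier is $(1,f(s)+2s)$-bounded. ∎

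**Proof of Theorem 3.** By Lemmas 5, 12 and 13, applied to each component, every graph with no 4-fat model of $H$ has a $(1,C)$-bounded 2-colouring, where $C=C(H)$.

We pass to other scales by taking powers, as in [17]. Let $G$ have no $\ell$-fat model of $H$. For $r<1$, any colouring works. For $r\ge1$, put $s=\ell\lceil r\rceil$, and let $G^s$ join distinct vertices at distance at most $s$ in $G$.

Suppose that $G^s$ has a 4-fat model of $H$. Replace each of its sets by its $s$-neighbourhood in $G$. The new sets are connected in $G$, and those that must be separated are at distance more than $3s-2s\ge\ell$. This is an $\ell$-fat model in $G$, a contradiction.

So $G^s$ has a $(1,C)$-bounded 2-colouring. This is an $(r,2\ell Cr)$-bounded 2-colouring of $G$. ∎
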